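\documentclass[reqno, 11pt, letterpaper]{amsart}
\usepackage{amssymb}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage[hidelinks]{hyperref}

\DeclareMathOperator \re {Re}
\DeclareMathOperator \im {Im}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prop}[lem]{Proposition}
\numberwithin{equation}{section}
\numberwithin{lem}{section}

\newcommand{\Pe}{\mathcal P_e}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\mch}{\mathcal H}
\newcommand{\mcg}{\mathcal G}
\newcommand{\mcd}{\mathcal D}
\newcommand{\mcb}{\mathcal B}
\newcommand{\one}{\mathbf 1}
\newcommand{\be}{\mathbf e}

\title{A short proof of the low energy resolvent expansion in the plane}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Christiansen and Datchev computed the singular part at zero energy of the resolvent of any self-adjoint black-box perturbation of the Laplacian on $\R^2$. We give a short proof of their theorem. We replace the exterior of a disk by its Dirichlet-to-Neumann map, and choose a basis of the bounded zero energy solutions by orthogonalization. One a priori estimate then shows that each basis element contributes a term of rank one to the resolvent, and that the rest is bounded. The same boundary value problem also yields their convergent series for resolvents of mild growth, including non-self-adjoint ones.
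\end{abstract}
\maketitle

\section{Introduction}

This paper gives a new proof of the two-dimensional resolvent asymptotics of Christiansen and Datchev \cite{cd}. We start with an example in which each kind of singularity can be seen by hand.

\subsection{Examples and applications}\label{s:ex}

Fix an integer $n \ge 0$, and let $P=-\Delta$ outside the unit disk, with the Robin condition $\partial_r u + nu=0$ at $r=1$. The bounded solutions of $Pu=0$ are spanned by $r^{-n}e^{\pm in\theta}$. At energy $\lambda^2$ their place is taken by the outgoing waves $e^{\pm in\theta}H_n(\lambda r)/H_n(\lambda)$, where $H_n$ is the Hankel function of the first kind. These miss the boundary condition by the amount
\begin{equation}\label{e:model}
n+\frac{\lambda H_n'(\lambda)}{H_n(\lambda)} \sim
\begin{cases}
1/\log\lambda, & n=0,\\
-\lambda^2\log\lambda, & n=1,\\
\lambda^2/(2n-2), & n\ge2,
\end{cases}
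\qquad \text{as } \lambda \to 0,
\end{equation}
and the resolvent blows up like the reciprocal of this quantity. We will see that a general self-adjoint scatterer behaves like a direct sum of such examples.

The scatterers we allow include $-\Delta+V$ with $V$ bounded and compactly supported, and the Dirichlet and Neumann Laplacians outside a smooth compact obstacle. For applications of the expansions to the scattering phase and to wave decay, see \cite{cdob, cdy} and \cite[Section 1.1]{cd}.

\subsection{Our methods}

On a large disk, the equation $(P-\lambda^2)u=f$ and the outgoing condition form a boundary value problem $(A-K(\lambda))u=(f,0)$. The kernel of $A$ consists of the bounded solutions of $Pu=0$. The operator $K(\lambda)$ is explicit, being made of ratios like \eqref{e:model}, and it tends to zero in norm. In a suitable basis $V_1,\dots,V_N$ of $\ker A$, the matrix of $K(\lambda)$ has entries $\mu_j\delta_{jk}+O(\mu_j\mu_k)$ for some explicit $\mu_j(\lambda)\to0$. This product form of the error lets us conclude in one step that the resolvent is $-\sum_j\mu_j^{-1}V_j\otimes V_j+O(1)$.

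\subsection{Resolvent expansions}

Let $P$ be a black-box operator on a Hilbert space $\mch$ with domain $\mcd$; the hypotheses are those of \cite{cd} and are listed in Section \ref{s:bb}. Write $R(\lambda)\colon \mch_c\to\mcd_{\loc}$ for the meromorphic continuation of $(P-\lambda^2)^{-1}$ from the upper half plane to the logarithmic cover $\Lambda$ of $\mathbb C\setminus\{0\}$. Put
\[
\mcg_l=\{U\in\mcd_{\loc}\colon PU=0,\ U(x)=O(|x|^l)\text{ as }|x|\to\infty\}.
\]
The elements of $\mcg_0\setminus\mcg_{-1}$ are the $s$-resonant states, those of $\mcg_{-1}\setminus\mcg_{-2}$ are the $p$-resonant states, and $\mcg_{-2}$ is the kernel of $P$ in $\mch$. They correspond to the three lines of \eqref{e:model}.

Our main purpose is to prove the following result. It is Theorem 1 of \cite{cd}, together with the description of the coefficients in Propositions 5.2, 5.8 and 5.12 there.

\begin{thm}\label{t:main}
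Suppose $P$ is self-adjoint, and let $M=\dim(\mcg_{-1}/\mcg_{-2})$. There are $U_{w_1},\dots,U_{w_M}\in\mcg_{-1}$ and $U_0\in\mcg_0$ such that, for every $\varphi_0>0$,
\begin{equation}\label{e:main}
R(\lambda)=-\frac{\Pe}{\lambda^2}+\frac1\pi\sum_{m=1}^M\frac{U_{w_m}\otimes U_{w_m}}{\lambda^2(\log\lambda-s_m)}+B_{01}\log\lambda+O(1)
\end{equation}
as operators $\mch_c\to\mcd_{\loc}$, when $\lambda\to0$ with $|\arg\lambda|<\varphi_0$. The terms are as follows.
\begin{itemize}
\item $\Pe$ is the orthogonal projection of $\mch$ onto $\mcg_{-2}$.
\item $U_{w_m}(x)=w_m\cdot x/|x|^2+O(|x|^{-2})$ with $w_1,\dots,w_M$ orthonormal in $\mathbb C^2$. The constants are $s_m=\gamma_0+\alpha_m$, where $\gamma_0=\log2-\gamma+\pi i/2$, $\gamma$ is Euler's constant, and
\begin{equation}\label{e:alpha}
\lim_{r\to\infty}\Big(\frac1\pi\langle U_{w_m},U_{w_k}\rangle_{<r}-\delta_{mk}\log r\Big)=\alpha_m\delta_{mk}.
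\end{equation}
\item For any $\rho$ such that $\{|x|<\rho\}$ contains the black box,
\[
B_{01}=-\frac1{2\pi}U_0\otimes U_0-\frac{\rho^2}2\,\Pe\one_{>\rho}\Pi_{-2}\one_{>\rho}\Pe,
\]
where $\Pi_{-2}$ keeps the terms $r^{-2}e^{\pm2i\theta}$ of the Fourier series \eqref{e:fourier}. If $\mcg_0=\mcg_{-1}$ then $U_0=0$, and otherwise $U_0(x)=1+O(|x|^{-1})$.
\end{itemize}
\end{thm}

\noindent\textbf{Remark.} The proof also shows which resonant states occur. Each of $U=U_0,U_{w_1},\dots,U_{w_M}$ obeys $\lim_{r\to\infty}\langle U,E\rangle_{<r}=0$ for all $E\in\mcg_{-2}$. If $U_0\ne0$, then $U_0=1+w\cdot x/|x|^2+O(|x|^{-2})$ with $w$ orthogonal to every $w_m$. These conditions determine $U_0$.

\medskip

The second theorem of \cite{cd} allows non-self-adjoint operators, and it follows from the same boundary value problem. We state it together with Corollary 4.3 of that paper. Here $U^\dagger=U$ in the self-adjoint case (A1) of Section \ref{s:bb}, and $U^\dagger=\overline U$ in case (A2).

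\begin{thm}\label{t:mild}
Suppose $P$ obeys (A1) or (A2). Then $\mcg_{-1}=\{0\}$ if and only if
\begin{equation}\label{e:mild}
\|\chi R(i\kappa)\chi\|_{\mch\to\mcd}=o(\kappa^{-2}|\log\kappa|^{-1})\quad\text{as }\kappa\to0^+,\text{ for every cutoff }\chi.
\end{equation}
Assume this holds. If $\mcg_0\ne\{0\}$, let $U_0$ be its unique element tending to $1$ at infinity. Then
\begin{equation}\label{e:ser1}
R(\lambda)=\sum_{j=0}^\infty\sum_{k=0}^{2j+1}B_{2j,k}\lambda^{2j}(\log\lambda)^k,\qquad B_{01}=-\frac1{2\pi}U_0\otimes U_0^\dagger.
\end{equation}
If $\mcg_0=\{0\}$, there is a unique $U_{\log}\in\mcd_{\loc}$ with $PU_{\log}=0$ and $U_{\log}(x)\sim\log|x|$ at infinity. Then
\begin{equation}\label{e:ser2}
R(\lambda)=\sum_{j=0}^\infty\lambda^{2j}\Big(\sum_{k=0}^jB_{2j,k}(\log\lambda)^k+\sum_{k=1}^{j+1}\frac{\widetilde B_{2j,-k}}{(\log\lambda-a)^k}\Big),\qquad \widetilde B_{0,-1}=\frac1{2\pi}U_{\log}\otimes U_{\log}^\dagger,
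\end{equation}
with $a=\gamma_0+\lim_{|x|\to\infty}(U_{\log}(x)-\log|x|)$. The coefficients map $\mch_c\to\mcd_{\loc}$, and those with $k\ne0$ have finite rank. After multiplication on both sides by a cutoff, the series converge absolutely and uniformly for $|\arg\lambda|\le\varphi_0$ and $|\lambda|$ small, for any $\varphi_0$.
\end{thm}

\subsection{Background and context}

Threshold expansions for Schr\"odinger operators were obtained by Jensen and Kato \cite{jk} in dimension three, and by Boll\'e, Gesztesy and Danneels \cite{bgd} and Jensen and Nenciu \cite{jn} in dimension two. The method of \cite{jn} inverts a Birman--Schwinger operator in stages along a chain of projections; see \cite{cmy} for recent expansions of this kind. It allows potentials of noncompact support, which we do not. For other classes of operators, see \cite{vai, kv, sw}.

The closest work to ours is \cite{cd}, which contains the only earlier proof of Theorem \ref{t:main} that we know of. That proof first uses Vodev's identity and the Fredholm theorem of M\"uller and Strohmaier \cite{ms} to expand $R(\lambda)$ in a double series with unknown coefficients. It then rules out the higher positive powers of $\log\lambda$, identifies the remaining singular coefficients through resolvent identities and boundary pairings, and sums infinitely many negative powers of $\log\lambda$ to reach the denominators $\log\lambda-s_m$. Our proof needs neither a series for $R(\lambda)$ nor the free resolvent, and all the coefficients, including the $s_m$, are read from the single formula \eqref{e:form}. The double series of \cite{cd} also describes the $O(1)$ term of \eqref{e:main}. We recover that further information only in the setting of Theorem \ref{t:mild}.

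Our tools are classical. Truncation by the exact Dirichlet-to-Neumann map is standard in numerical scattering: see Keller and Givoli \cite{kg}, and see \cite{lvh} for related reductions of resonance problems to bounded domains. A recurrence for Hankel ratios is used to study this map at high energy in \cite{ks}. Lemma \ref{l:est} rests on Peetre's compactness argument \cite{pee}, and Lemma \ref{l:green} is a boundary pairing, as in \cite{mel, cd}. Splitting off the kernel is the Lyapunov--Schmidt or Grushin reduction, used at thresholds in \cite{jn, wang}, and normalizing a resonant state against the eigenfunctions goes back to \cite{jk}. Our contribution is to combine these so that a single reduction suffices, by means of Lemma \ref{l:diag}.

\subsection{Plan of the paper}

Section \ref{s:prelim} sets up the problem on a disk. Theorem \ref{t:main} is proved in Section \ref{s:sa}, and Theorem \ref{t:mild} in Section \ref{s:mild}. These last two sections are independent of each other.

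\subsection{Notation and conventions}

\begin{itemize}
\item Inner products are linear in the first argument, and $(U\otimes V)f=\langle f,V\rangle U$.
\item $(r,\theta)$ are polar coordinates, and $\mathbb S=\R/2\pi\Z$.
\item $\one_{>r}$ is multiplication by the indicator function of $\{|x|>r\}$. We put $\one_{<r}=I-\one_{>r}$ and $\langle u,v\rangle_{<r}=\langle\one_{<r}u,\one_{<r}v\rangle$.
\item A \emph{cutoff} is a real $\chi\in C_c^\infty(\R^2)$ equal to $1$ near the black box. A family $T(\lambda)\colon\mch_c\to\mcd_{\loc}$ is $O(1)$ if $\|\chi T(\lambda)\chi\|_{\mch\to\mcd}=O(1)$ for every cutoff $\chi$.
\item $L=\log\lambda$, and $\lambda$ ranges over $\Sigma=\{\lambda\in\Lambda\colon|\lambda|<\lambda_0,\ |\arg\lambda|<\varphi_0\}$. We fix $\varphi_0>\pi$ and a radius $\rho$, and decrease $\lambda_0$ as needed. Constants may depend on $P$, $\varphi_0$ and $\rho$.
\end{itemize}

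\section{Preliminaries}\label{s:prelim}

\subsection{Hankel functions}

For $n\ge0$ put
\[
d_n=n+\frac{zH_n'(z)}{H_n(z)},\qquad z=\lambda\rho.
\]

\begin{lem}\label{l:hankel}
If $\lambda_0$ is small, then no $H_n(z)$ vanishes for $\lambda\in\Sigma$, and, uniformly in $n\ge3$,
\begin{equation}\label{e:dn}
\begin{aligned}
d_0&=L^{-1}+O(L^{-2}), &\qquad d_1&=-z^2(L+\log\rho-\gamma_0)+O(\lambda^4L^2),\\
d_2&=\frac{z^2}2-\frac{z^4L}4+O(\lambda^4), & d_n&=\frac{z^2}{2n-2}+O(\lambda^4).
\end{aligned}
\end{equation}
\end{lem}

\begin{proof}
By \cite[\S10.8]{dlmf}, $\frac\pi{2i}H_0(z)=(\log z-\gamma_0)J_0(z)+z^2G(z^2)$, where $G$ is entire and $J_0$ is even and entire with $J_0(0)=1$. Hence $H_0(z)\ne0$, and
\begin{equation}\label{e:d0}
d_0=\frac{1+h_1}{L+\log\rho-\gamma_0+h_2},
\end{equation}
where $h_1,h_2$ are convergent power series in $\lambda^2$ and $\lambda^2L$ without constant term. The relations $zH_n'=nH_n-zH_{n+1}=zH_{n-1}-nH_n$ of \cite[\S10.6]{dlmf} give
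\begin{equation}\label{e:rec}
zH_{n+1}=(2n-d_n)H_n,\qquad d_{n+1}=\frac{z^2}{2n-d_n}.
\end{equation}
The claims for $d_0$ and $d_1=-z^2/d_0$ follow from \eqref{e:d0}. Take $\lambda_0$ so small that $|z|\le1$ and $|d_1|\le1$. By induction, $H_n(z)\ne0$ and $|d_n|\le|z|^2$ for all $n\ge2$. The remaining claims now follow from $d_{n+1}=z^2/(2n)+z^2d_n/(2n)^2+O(z^2d_n^2)$, which holds uniformly in $n\ge1$.
\end{proof}

\subsection{Black-box setup and reduction to a disk}\label{s:bb}

Let $\mch=\mch_0\oplus L^2(\R^2\setminus\mcb)$, where $\mcb$ is a closed disk, called the black box, and $\mch_0$ is a separable Hilbert space. Replacing $L^2$ by $L^2_c$ or $L^2_{\loc}$ defines $\mch_c$ and $\mch_{\loc}$. A function which is constant near $\mcb$ acts on $\mch_0$ as that constant. Let $P$ be a closed operator on $\mch$ whose domain $\mcd$ is dense, and give $\mcd$ the graph norm. We assume that:
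\begin{itemize}
\item if $u\in\mcd$, then $u|_{\R^2\setminus\mcb}\in H^2$ and $Pu=-\Delta u$ on $\R^2\setminus\mcb$;
\item every $H^2$ function which vanishes near $\mcb$ belongs to $\mcd$;
\item for some $z_0$ with $\im z_0>0$, $(P+z_0)^{-1}$ followed by projection onto $\mch_0$ is compact;
\item $\re\langle Pu,u\rangle\ge-C\|u\|^2$ for $u \in \mcd$.
\end{itemize}
We also assume one of the following. For Theorem \ref{t:main} only the first is relevant.
\begin{itemize}
\item[(A1)] $P$ is self-adjoint. We then put $u^\dagger=u$.
\item[(A2)] $\mch$ has an antiunitary involution $u\mapsto\bar u$, extending complex conjugation on $L^2(\R^2\setminus\mcb)$, such that $P^*\bar u=\overline{Pu}$ for $u\in\mcd$. We then put $u^\dagger=\bar u$.
\end{itemize}
In both cases
\begin{equation}\label{e:sym}
\langle Pu,v^\dagger\rangle=\langle u,(Pv)^\dagger\rangle,\qquad u,v\in\mcd.
\end{equation}
If $u\in H^2$ vanishes near $\mcb$, then \eqref{e:sym} and the density of $\mcd$ give $Pu=-\Delta u$, with no component in $\mch_0$. By the closed graph theorem, restriction $\mcd\to H^2(\R^2\setminus\mcb)$ is bounded. So cutoffs act boundedly on $\mcd$. We let $\mcd_{\loc}$ be the set of $u\in\mch_{\loc}$ with $\chi u\in\mcd$ for all cutoffs $\chi$, and for such $u$ we put $Pu=P\chi u-\Delta(1-\chi)u$.

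The resolvent $(P-\lambda^2)^{-1}\colon\mch\to\mcd$ is meromorphic for $\im\lambda>0$, and it continues meromorphically to $\Lambda$ as an operator $\mch_c\to\mcd_{\loc}$: see \cite{sz}, \cite[Theorem 4.4]{dz}, and, for (A2), \cite[Section 2.5]{cd}. This standard fact is presupposed in the statements of the theorems, and it is the only property of $R(\lambda)$ that we quote.

Fix $\rho$ with $\mcb\subset\{|x|<\rho\}$, and put
\[
\mch_\rho=\one_{<\rho}\mch,\qquad X=\one_{<\rho}\mcd,\qquad Y=\mch_\rho\oplus H^{1/2}(\mathbb S).
\]
We give $X$ its Hilbert norm as a quotient of $\mcd$, and we regard elements of $\mcd_{\loc}$ as elements of $X$ by restriction. A cutoff supported in $\{|x|<\rho\}$ maps $X$ boundedly to $\mcd$. It is therefore enough to prove our expansions for $R(\lambda)\colon\mch_\rho\to X$, with $\rho$ arbitrary.

An element $u\in X$ determines $Pu\in\mch_\rho$ and the traces $u(\rho,\cdot)\in H^{3/2}(\mathbb S)$, $\partial_ru(\rho,\cdot)\in H^{1/2}(\mathbb S)$, and these depend boundedly on $u$. By the compactness assumption and Rellich's theorem,
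\begin{equation}\label{e:cpt}
X\ni u\mapsto(u,u(\rho,\cdot))\in\mch_\rho\oplus L^2(\mathbb S)\quad\text{is compact.}
\end{equation}
Write $u(\rho,\theta)=\sum_{n\in\Z}\hat u_ne^{in\theta}$, and define $A,K(\lambda)\colon X\to Y$ by
\[
Au=\Big(Pu,\ \rho\,\partial_ru(\rho,\cdot)+\sum_n|n|\hat u_ne^{in\theta}\Big),\qquad K(\lambda)u=\Big(\lambda^2u,\ \sum_nd_{|n|}\hat u_ne^{in\theta}\Big).
\]
By Lemma \ref{l:hankel}, $K=K(\lambda)$ is holomorphic on $\Sigma$ and $\|K\|=O(L^{-1})$.

Let $f\in\mch_\rho$, and let $\lambda\in\Sigma$ not be a pole of $R$. If $0<\arg\lambda<\pi$, then $u=R(\lambda)f$ is square integrable and solves $(\Delta+\lambda^2)u=0$ for $r>\rho$. Its $n$th Fourier mode there is thus a multiple of $H_{|n|}(\lambda r)$, on which $\rho\,\partial_r$ acts at $r=\rho$ as multiplication by $d_{|n|}-|n|$. In other words,
\begin{equation}\label{e:bvp}
(A-K(\lambda))R(\lambda)f=(f,0).
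\end{equation}
By analytic continuation, \eqref{e:bvp} holds on all of $\Sigma$ away from the poles.

\subsection{The problem at zero energy}

Every $U\in\mcg_0$ is harmonic outside $\mcb$ and bounded at infinity, so on a neighborhood of $\{r\ge\rho\}$ we have
\begin{equation}\label{e:fourier}
U=\sum_{n\in\Z}a_n(U)r^{-|n|}e^{in\theta}.
\end{equation}
The subspace $\mcg_{-1}$ is given by $a_0=0$, and $\mcg_{-2}$ by $a_0=a_1=a_{-1}=0$.

\begin{lem}\label{l:est}
Restriction identifies $\mcg_0$ with $\ker A$. This space has finite dimension, and
\begin{equation}\label{e:est}
\|u\|_X\le C\|Au\|_Y\quad\text{for all $u\in X$ orthogonal to it.}
\end{equation}
\end{lem}

\begin{proof}
By \eqref{e:fourier}, restriction maps $\mcg_0$ injectively into $\ker A$. Now let $u\in X$ and $Au=(f,g)$. The trace theorem gives $h\in H^2(\R^2)$, vanishing near $\mcb$, such that
\begin{equation}\label{e:lift}
h(\rho,\cdot)=0,\qquad\rho\,\partial_rh(\rho,\cdot)=g,\qquad\|h\|_{H^2}\le C\|g\|_{H^{1/2}}.
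\end{equation}
Put
\[
v=\one_{<\rho}(u-h)+\one_{>\rho}\sum_n\hat u_n(\rho/r)^{|n|}e^{in\theta}.
\]
Both pieces are $H^2$ up to the circle $r=\rho$, and they have the same value and radial derivative there. Hence $v\in\mcd_{\loc}$ and $Pv=\one_{<\rho}(f+\Delta h)$. In particular, if $Au=0$ then $h=0$, and $v\in\mcg_0$ extends $u$.

In general, take a cutoff $\chi$ equal to $1$ for $r\le\rho+1$. The series defining $v$ bounds the $L^2$ norms of $\one_{>\rho}\chi v$ and $[\Delta,\chi]v$ by $C\|u(\rho,\cdot)\|_{L^2}$. Since $P\chi v=Pv-[\Delta,\chi]v$, we obtain
\[
\|u\|_X\le\|h\|_\mcd+\|\chi v\|_\mcd\le C\big(\|Au\|_Y+\|u\|_{\mch}+\|u(\rho,\cdot)\|_{L^2}\big).
\]
By this and \eqref{e:cpt}, any bounded sequence $u_k\in X$ with $Au_k\to0$ has a subsequence converging to an element of $\ker A$. So the unit ball of $\ker A$ is compact, and no such sequence consists of unit vectors orthogonal to $\ker A$.
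\end{proof}

\subsection{Boundary pairing}

For $(f,g)\in Y$, and for $v$ in $X$ or $X^\dagger$, put
\[
[(f,g),v]=\langle f,v\rangle+\int_0^{2\pi}g(\theta)\,\overline{v(\rho,\theta)}\,d\theta.
\]

\begin{lem}\label{l:green}
Let $u,V\in X$, and suppose $AV=(0,c)$ with $c$ a real constant. Then $[Au,V^\dagger]=2\pi c\,\hat u_0$. In particular, $[Au,V^\dagger]=0$ when $V\in\mcg_0$.
\end{lem}

\begin{proof}
Apply \eqref{e:sym} to extensions of $u$ and $V$ in $\mcd$, and use Green's formula in $\{r>\rho\}$. This gives
\[
\langle Pu,V^\dagger\rangle_{<\rho}=\int_0^{2\pi}\big(u\,\overline{\rho\,\partial_rV^\dagger}-\rho\,\partial_ru\,\overline{V^\dagger}\big)\Big|_{r=\rho}\,d\theta.
\]
The Fourier multiplier $|D|$ with symbol $|n|$ is symmetric and commutes with conjugation. Substituting $\rho\,\partial_rV^\dagger=c-|D|V^\dagger$ gives the result.
\end{proof}

\section{Resolvent expansions for self-adjoint operators}\label{s:sa}

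In this section $P$ is self-adjoint and we prove Theorem \ref{t:main}. We first compute $K(\lambda)$ on $\mcg_0$, and then solve \eqref{e:bvp} up to a bounded error.

\subsection{A basis of zero energy states}

For $n\ge0$ define Hermitian forms on $\mcg_0$ by
\[
q_n(U,V)=2\pi\sum_{|k|=n}a_k(U)\overline{a_k(V)}.
\]
We omit the arguments $(U,V)$ when they are clear. By \eqref{e:fourier}, $\partial_r\langle U,V\rangle_{<r}=\sum_nq_nr^{1-2n}$, so
\begin{equation}\label{e:q}
\langle U,V\rangle_{<r}=q+\frac{r^2}2q_0+q_1\log r-\sum_{n\ge2}\frac{r^{2-2n}}{2n-2}q_n,\qquad r\ge\rho.
\end{equation}
The constant of integration $q=q(U,V)$ is another Hermitian form, and on $\mcg_{-2}$ it is the inner product of $\mch$. None of these forms depends on $\rho$.

By definition, $[KU,V]=\lambda^2\langle U,V\rangle_{<\rho}+\sum_{n\ge0}d_n\rho^{-2n}q_n$. Insert \eqref{e:dn}, and \eqref{e:q} with $r=\rho$. The terms containing $\log\rho$ cancel, as do those containing $1/(2n-2)$, and we are left with
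\begin{equation}\label{e:form}
[KU,V]=\big(L^{-1}+O(L^{-2})\big)q_0-\big(\lambda^2(L-\gamma_0)+O(\lambda^4L^2)\big)q_1+\lambda^2q-\tfrac14\lambda^4L\,q_2+O(\lambda^4).
\end{equation}

Since $q$ is positive definite on $\mcg_{-2}$, we have $\mcg_0=\mcg_{-2}\oplus\mathcal N$, where $\mathcal N$ is the $q$-orthogonal complement. The space $\mathcal N\cap\mcg_{-1}$ has dimension $M$, and $q_1$ is positive definite on it. Two Hermitian forms can be diagonalized together when one is positive definite, so we may choose the following vectors. To each we attach a function $\mu(\lambda)$.
\begin{enumerate}
\item A basis $\{E_j\}$ of $\mcg_{-2}$ with $q(E_j,E_k)=\delta_{jk}$ and $q_2(E_j,E_k)=\tau_j\delta_{jk}$. To $E_j$ we attach
\[
\mu=\lambda^2-\tfrac14\tau_j\lambda^4L.
\]
\item A basis $\{U_{w_m}\}$ of $\mathcal N\cap\mcg_{-1}$ with $q_1(U_{w_m},U_{w_k})=\pi\delta_{mk}$ and $q(U_{w_m},U_{w_k})=\pi\alpha_m\delta_{mk}$. Here $w_m$ is defined by $U_{w_m}=w_m\cdot x/|x|^2+O(|x|^{-2})$. The first condition says that the $w_m$ are orthonormal, and by \eqref{e:q} the second is \eqref{e:alpha}. To $U_{w_m}$ we attach
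\[
\mu=-\pi\lambda^2(L-\gamma_0-\alpha_m).
\]
\item If $\mcg_0\ne\mcg_{-1}$, the unique $U_0\in\mathcal N$ which has $a_0(U_0)=1$ and is $q_1$-orthogonal to $\mathcal N\cap\mcg_{-1}$. To it we attach
\[
\mu=2\pi/L.
\]
\end{enumerate}
Together these form a basis $V_1,\dots,V_N$ of $\mcg_0$, possibly empty, which we choose independently of $\rho$. Call the attached functions $\mu_1,\dots,\mu_N$. They are nonzero and $O(L^{-1})$ on $\Sigma$.

\begin{lem}\label{l:diag}
For all $j$, $k$ and all $v\in X$,
\begin{gather}
\|KV_j\|_Y\le C|\mu_j|,\qquad|[Kv,V_j]|\le C|\mu_j|\,\|v\|_X,\label{e:size}\\
[KV_j,V_k]=\mu_j\delta_{jk}+O(\mu_j\mu_k).\label{e:diag}
\end{gather}
\end{lem}

\begin{proof}
The trace of $U_{w_m}$ on $r=\rho$ has no mode $n=0$, and that of $E_j$ has no modes $n=0,\pm1$. So, by \eqref{e:dn}, $|\lambda|^2+|d_{|n|}|\le C|\mu_j|$ for every mode $n$ present in the trace of $V_j$. This proves \eqref{e:size}.

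By \eqref{e:form} and the choice of basis, $[KV_j,V_k]-\mu_j\delta_{jk}$ obeys the bounds in the following table. The last column gives the order of magnitude of $\mu_j$.
\[
\renewcommand{\arraystretch}{1.25}
\begin{array}{c|ccc|c}
V_j\ \backslash\ V_k & U_0 & U_{w} & E & \mu_j\\ \hline
U_0 & O(L^{-2}) & O(\lambda^2) & O(\lambda^4L) & L^{-1}\\
U_{w} & O(\lambda^2) & O(\lambda^4L^2) & O(\lambda^4L) & \lambda^2L\\
E & O(\lambda^4L) & O(\lambda^4L) & O(\lambda^4) & \lambda^2
\end{array}
\]
Indeed, $q_0$ vanishes except on the pair $(U_0,U_0)$, where it is $2\pi$. The form $q_1$ vanishes on $(U_0,U_w)$ and on every pair containing an $E$. The form $q$ vanishes on $(U_0,E)$ and $(U_w,E)$. Each entry of the table is $O(\mu_j\mu_k)$, which proves \eqref{e:diag}.
\end{proof}

\subsection{Contributions of resonances and eigenvalues}

\begin{prop}\label{p:main}
If $\lambda_0$ is small, then $R(\lambda)\colon\mch_\rho\to X$ has no poles in $\Sigma$, and
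\begin{equation}\label{e:sum}
R(\lambda)=-\sum_{j=1}^N\frac{V_j\otimes V_j}{\mu_j(\lambda)}+O(1).
\end{equation}
\end{prop}

\begin{proof}
Let $f\in\mch_\rho$, and let $\lambda\in\Sigma$ not be a pole. Write $R(\lambda)f=\sum_jc_jV_j+v$, with $v$ orthogonal to $\mcg_0$ in $X$, and put
\[
\nu=\|f\|+\sum_j|\mu_jc_j|.
\]
Equation \eqref{e:bvp} becomes
\begin{equation}\label{e:split}
Av=(f,0)+\sum_jc_jKV_j+Kv.
\end{equation}
By \eqref{e:est} and \eqref{e:size}, $\|v\|_X\le C\nu+C|L|^{-1}\|v\|_X$. Hence $\|v\|_X\le C\nu$ when $\lambda_0$ is small.

Now pair \eqref{e:split} with $V_k$. The left side gives zero by Lemma \ref{l:green}, so Lemma \ref{l:diag} yields
\begin{equation}\label{e:ck}
|\langle f,V_k\rangle+\mu_kc_k|\le C|\mu_k|\,\nu.
\end{equation}
Summing over $k$ gives $\nu\le C\|f\|+C|L|^{-1}\nu$, and so $\nu\le C\|f\|$ when $\lambda_0$ is small. Thus $\|v\|_X\le C\|f\|$, and dividing \eqref{e:ck} by $|\mu_k|$ gives $|c_k+\mu_k^{-1}\langle f,V_k\rangle|\le C\|f\|$. This is \eqref{e:sum} away from the poles. It shows that $R(\lambda)$ is locally bounded on $\Sigma$, so there are none.
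\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main}]
In \eqref{e:sum}, the $U_{w_m}$ contribute the sum over $m$ in \eqref{e:main}. If $\mcg_0\ne\mcg_{-1}$, then $U_0$ contributes $-\frac L{2\pi}U_0\otimes U_0$; otherwise we put $U_0=0$. The $E_j$ contribute
\[
-\sum_j\frac{E_j\otimes E_j}{\lambda^2(1-\tau_j\lambda^2L/4)}=-\frac{\Pe}{\lambda^2}-\frac L4\sum_j\tau_jE_j\otimes E_j+O(\lambda^2L^2).
\]
Finally, $\sum_j\tau_jE_j\otimes E_j=2\rho^2\,\Pe\one_{>\rho}\Pi_{-2}\one_{>\rho}\Pe$, because
\[
\langle\one_{>\rho}\Pi_{-2}\one_{>\rho}E_j,E_k\rangle=q_2(E_j,E_k)\int_\rho^\infty r^{-3}\,dr=\frac{\tau_j\delta_{jk}}{2\rho^2}.
\]
Since the $V_j$ and $\mu_j$ do not depend on $\rho$, and $\rho$ is arbitrary, \eqref{e:main} follows.
\end{proof}

\section{Convergent series under mild growth}\label{s:mild}

In this section $P$ obeys (A1) or (A2), and we prove Theorem \ref{t:mild} by treating the mode $n=0$ as a perturbation of rank one. Put $\be=(0,1)\in Y$ and $\ell(u)=\hat u_0$, and define $K'$ by
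\[
K(\lambda)u=d_0\,\ell(u)\be+K'(\lambda)u.
\]

Call a series $\sum_{0\le k\le j}T_{jk}\lambda^{2j}L^k$ \emph{regular} if $\|T_{jk}\|\le C^{j+1}$, that is, if it is a convergent power series in $\lambda^2$ and $\lambda^2L$. For a series of operators we also require that, when $k\ge1$, the rank of $T_{jk}$ have a finite bound independent of $\rho$. Compositions of regular series are regular. By a Neumann series, so is the inverse of a regular series whose constant term is invertible.

The family $K'$ is regular, with no constant term. Indeed, $d_1=-z^2/d_0$ is regular with no constant term by \eqref{e:d0}. Treating $\lambda^2$ and $\lambda^2L$ as independent variables in \eqref{e:rec}, we see that all the $d_n$ with $n\ge1$ are holomorphic and bounded by $1$ on a fixed polydisk, and vanish at its center. Cauchy's inequalities bound their coefficients uniformly in $n$. By induction, \eqref{e:rec} also shows that $d_n$ has no term $\lambda^{2j}L^k$ with $k\ge1$ and $j<n$, which gives the rank condition.

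\begin{proof}[Proof of Theorem \ref{t:mild}]
1. Assume \eqref{e:mild}, and let $U\in\mcg_{-1}$, $f\in\mch_\rho$. By \eqref{e:bvp}, Lemma \ref{l:green}, and $\ell(U)=0$,
\[
|\langle f,U^\dagger\rangle|=|[K(i\kappa)R(i\kappa)f,U^\dagger]|\le C\kappa^2|\log\kappa|\,\|R(i\kappa)f\|_X\to0.
\]
Hence $\mcg_{-1}=\{0\}$. From now on we assume only that $\mcg_{-1}=\{0\}$. The expansions we derive imply \eqref{e:mild}.

2. Put $\sigma=0$ if $\mcg_0=\{0\}$. Otherwise $\mcg_0$ is spanned by $U_0$ with $\ell(U_0)=1$, and we put $\sigma=1$. We claim that $A_\sigma u=Au-\sigma\ell(u)\be$ defines an invertible operator $X\to Y$.

When $\sigma=0$ it is injective by Lemma \ref{l:est}. When $\sigma=1$, Lemma \ref{l:green} gives $[A_1u,U_0^\dagger]=-2\pi\ell(u)$. So $A_1u=0$ implies $\ell(u)=0$ and $Au=0$, and hence $u=0$.

By Lemma \ref{l:est}, $A$ is semi-Fredholm. The index of such an operator is unchanged by perturbations which are small or compact \cite[Section IV.5]{kato}. For $\lambda \in \Sigma$ not a pole, $A-K(\lambda)$ is onto: its range contains $\mch_\rho\oplus\{0\}$ by \eqref{e:bvp}, and the functions \eqref{e:lift} supply every second component. Thus $A_\sigma$ has nonnegative index, and the claim follows.

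Let $W=A_\sigma^{-1}\be$, so that $W=-U_0$ when $\sigma=1$. In both cases, Lemma \ref{l:green} gives
\begin{equation}\label{e:W}
[A_\sigma u,W^\dagger]=2\pi\ell(u),\qquad u\in X.
\end{equation}

3. The family $S=(A_\sigma-K')^{-1}$ is regular. Write $Sf$ for $S(f,0)$. By \eqref{e:bvp}, $u=R(\lambda)f$ obeys $u=Sf+(d_0-\sigma)\ell(u)S\be$. Applying $\ell$ and solving for $\ell(u)$, we get
\begin{equation}\label{e:rankone}
R(\lambda)=S+\phi F,\qquad Ff=\ell(Sf)S\be,\qquad\phi=\frac{d_0-\sigma}{1-(d_0-\sigma)\beta},\qquad\beta=\ell(S\be).
\end{equation}
The next two steps show in particular that the denominator does not vanish on $\Sigma$. The series $\beta$ and $F$ are regular, and every coefficient of $F$ has finite rank, bounded independently of $\rho$. Their constant terms are $\ell(W)$ and, by \eqref{e:W}, $\frac1{2\pi}W\otimes W^\dagger$. It remains to expand the scalar $\phi$.

4. If $\sigma=1$, then $1+\beta$ has no constant term, and
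\[
\phi=\frac{1-1/d_0}{(1+\beta)/d_0-\beta}.
\]
By \eqref{e:d0}, this denominator is a convergent power series in $\lambda^2$, $\lambda^2L$ and $\lambda^2L^2$ with constant term $1$. So $\phi$ is a series in $\lambda^{2j}L^k$, $0\le k\le2j+1$, with leading term $-L$. This gives \eqref{e:ser1}.

5. If $\sigma=0$, then $AW=(0,1)$. Extend $W$ to $r>\rho$ by $\log(r/\rho)+\sum_n\hat W_n(\rho/r)^{|n|}e^{in\theta}$. The values and radial derivatives match at $r=\rho$, so this defines a solution $U_{\log}$, which is unique because $\mcg_0=\{0\}$. We have $a=\gamma_0-\log\rho+\ell(W)$. With $t=L-a$, \eqref{e:d0} gives
\[
\phi=\frac1{1/d_0-\beta}=\frac1t\cdot\frac{1+h_1}{1+h_3/t},
\]
where $h_3$ is regular with no constant term. Hence $t\phi F$ is a convergent power series in $\lambda^2/t$, $\lambda^2$ and $\lambda^2t$, with constant term $\frac1{2\pi}U_{\log}\otimes U_{\log}^\dagger$. Writing the nonnegative powers of $t$ in $\phi F$ as polynomials in $L$ gives \eqref{e:ser2}.

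6. In both cases the coefficients accompanying $\lambda^{2j}$ have norm at most $C^{j+1}$, which gives the stated convergence. The coefficients of such an expansion are unique, so those obtained for different $\rho$ are restrictions of single operators $\mch_c\to\mcd_{\loc}$. For $k\ne0$ the ranks of these restrictions are bounded independently of $\rho$, so the operators have finite rank.
\end{proof}

\end{document}
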